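\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{dfns}[prop]{Definitions}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}

\title{Amalgams and $\SL_3$ over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a ring of $S$-integers in a global field, where $S$ has at least two places and not all of them are complex. We prove that $\SL_3(A[t,t^{-1}])$ is finitely presented if $A$ is a principal ideal domain. This applies to $\SL_3(\F_q[s^{\pm1},t^{\pm1}])$. For $A=\Z[1/m]$ with $m\geq2$, the group is an amalgam of three copies of $\SL_3(A)$.
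\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A$ is a commutative ring and let $\Gamma(A)=\SL_3(A[t,t^{-1}])$. This group contains $L_0=\SL_3(A)$, together with its conjugates $L_1$ and $L_2$ by $\mathrm{diag}(t,1,1)$ and $\mathrm{diag}(t,t,1)$. Any two of these subgroups meet in a copy of $\GL_2(A)$. Let $\Gh(A)$ be the quotient of $L_0*L_1*L_2$ in which the two copies of each intersection are identified. The following is a case of the Curtis--Tits theorem for twin buildings \cite{AM}.

\begin{thm}[Abramenko--M\"uhlherr]\label{thm:AM}
If $K$ is a field then $\Gh(K)\to\Gamma(K)$ is an isomorphism.
\end{thm}

We ask what remains of this over rings of arithmetic type, and in particular whether $\Gamma(A)$ is finitely presented. For larger matrices, such questions can be approached through algebraic $K$-theory. The Steinberg group $\mathrm{St}_n$ of a finitely presented ring is finitely presented for $n\geq4$ \cite{KM}, and for large $n$ it is compared with $\SL_n$ by stability theorems for $K_2$; see \cite{Tu,Bh}. The case $n=3$ is different. Neither $\SL_3(\F_q[t])$ nor $\SL_3(\Z[t])$ is finitely presented \cite{Be1,KM}.

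The closest earlier work concerns Tits' presentation of Kac--Moody groups over rings. The type relevant here is $\widetilde A_2$. Allcock \cite{Al} proved that the group defined by this presentation is finitely presented for the rings we consider. He also noted that it is an open question whether Tits' group over a domain embeds in the group over the fraction field. Without some control of this kernel, his theorem does not pass to the matrix group. Marquis and M\"uhlherr \cite{MM} proved injectivity over valuation rings for a class of types which includes $\widetilde A_2$.

Our main theorems are as follows. By a \emph{ring of $S$-integers} we mean the ring of elements of a global field which are integral outside a finite non-empty set $S$ of places containing the archimedean ones.

\begin{thm}\label{thm:fp}
Suppose that $A$ is a ring of $S$-integers and a principal ideal domain. If $|S|\geq2$ and some place in $S$ is not complex, then $\SL_3(A[t,t^{-1}])$ is finitely presented.
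\end{thm}

\begin{thm}\label{thm:exact}
If $A=\Z[1/m]$ with $m\geq2$, then $\Gh(A)\to\Gamma(A)$ is an isomorphism.
\end{thm}

For instance, $\SL_3(R)$ is finitely presented when $R$ is one of
\[ \F_q[s^{\pm1},t^{\pm1}],\qquad \Z[1/m][t^{\pm1}],\qquad \Z[\sqrt2][t^{\pm1}]. \]
We know of no earlier example in the literature of a domain $R$ of Krull dimension two with this property. In positive characteristic the condition on $S$ is sharp.

\begin{cor}\label{cor:p}
Suppose that $A$ is a ring of $S$-integers in a global function field and a principal ideal domain. Then $\SL_3(A[t,t^{-1}])$ is finitely presented if and only if $|S|\geq2$.
\end{cor}

We also settle the injectivity question in type $\widetilde A_2$ over $\Z[1/2]$ (Corollary \ref{cor:tits}). We do not settle whether $\SL_3(\Z[t,t^{-1}])$ is finitely presented; see Remark \ref{rem:Z}.

We begin by attaching three determinants in $A$ to each pair of opposite chambers in the twin building over the fraction field. The pairs whose determinants are units form a complex whose fundamental group is the kernel of $\Gh(A)\to\Gamma(A)$. Using all primes of $A$ at once, we show that the pairs with pairwise coprime determinants form a simply connected complex. This leaves one explicit loop for each such pair. A theorem of Vaserstein implies that the vanishing of these loops is multiplicative in each determinant, and depends on that determinant only modulo the product of the other two. An induction on primes finishes the proof.

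Filtering a twin building by codistance is a standard technique; see \cite{Ab,DM}. The induction on primes follows the pattern of Tate's computation of $K_2(\Q)$ in \cite[\S11]{Mi}.

\section{Flags}\label{sec:flags}

Throughout, $A$ is a principal ideal domain with fraction field $K\neq A$. A \emph{prime} is a maximal ideal or a generator of one, and ``almost all'' means all but finitely many.

We consider complete flags in dimension $n\in\{2,3\}$ over a field. A \emph{panel} is the set of flags obtained from a given flag by varying its subspace of one given dimension, called the type of the panel. Every panel has at least three elements. A \emph{gallery} is a sequence of flags in which consecutive terms share a panel. A set of flags is \emph{connected} if any two of its elements are joined by a gallery within the set. Two flags are \emph{opposite} if they are in general position. Each panel contains a unique flag nearest to a given flag $z$, the \emph{projection} of $z$.

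A flag in $K^n$ is the same as a flag of direct summands of $A^n$. So it has a reduction modulo each prime $\p$, which we denote by a bar.

\begin{lemma}\label{lem:approx}
Let $z$ be a flag over $K$. For each $\p$ let $z_\p$ be a flag over $A/\p$, with $z_\p=\bar z$ for almost all $\p$. Let $V$ be a non-empty Zariski open set of flags opposite $z$, and put
\[ Y=\{x\in V(K)\mid \bar x \text{ is opposite } z_\p \text{ for every }\p\}. \]
Then $Y$ is non-empty and connected. At finitely many primes, the reductions of an element of $Y$ may be prescribed to be any flags opposite the $z_\p$.
\end{lemma}

\begin{proof}
We may assume that $z$ is the standard flag. The flags opposite $z$ are then identified with the upper unitriangular group $U$. Moving in a panel corresponds to right multiplication by a simple root element.

Let $\Sigma$ be a non-empty finite set of primes containing those where $z_\p\neq\bar z$ or where a reduction is prescribed. Let $\pi$ be their product, $B=A[1/\pi]$, and $K_\Sigma=\prod_{\p\in\Sigma}K_\p$. Let $O\subseteq U(K_\Sigma)$ be the open set of points of $V(K_\Sigma)$ whose reductions are opposite the $z_\p$. Then $Y=U(B)\cap O$. Since $B$ is dense in $K_\Sigma$, the set $Y$ is dense in $O$. Moreover $V(K_\p)$ is dense in the space of flags over $K_\p$. This proves everything except connectedness for $n=3$.

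Write $a(\cdot)$ and $b(\cdot)$ for the simple root groups. For any $k$, each element of $U(B)$ has the form
\begin{equation}\label{eq:heis}
a(r_1)\,b(r_2)\,[a(\pi^k),b(\pi^{-k}r_3)],\qquad r_i\in B.
\end{equation}
Given $u\in O$, choose an open subgroup $U'$ with $uU'\subseteq O$, and then $k$ with $a(\pi^k)\in U'$. For elements of $U(B)$ close to $1$, all six factors in (\ref{eq:heis}) lie in $U'$. So the elements of $Y$ close to $u$ lie in a single component $\kappa(u)$ of $Y$. The function $\kappa$ is locally constant on $O$. If $u$ and $ua(r)$ lie in $O$, then approximating $u$ and $r$ over $B$ shows that $\kappa(u)=\kappa(ua(r))$. The same holds for $b$.

The flags over $K_\p$ with reduction opposite $z_\p$ form a copy of the unitriangular group over the valuation ring. By (\ref{eq:heis}) with $k=0$, any two are joined within this set by a gallery of six steps of alternating types. So any $u,u'\in O$ are joined by such a gallery at all $\p\in\Sigma$ simultaneously. A panel which meets $V$ has only finitely many flags outside $V$. Perturbing the steps one after another, we obtain a gallery in $O$ from $u$ to a point arbitrarily near $u'$. Hence $\kappa$ is constant.
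\end{proof}

\begin{dfn}
A set of flags in dimension three is \emph{large} if it contains all flags opposite some flag, and omits at most one flag from each panel that it meets.
\end{dfn}

Any two flags have a common opposite, so any two large sets intersect.

\begin{lemma}\label{lem:large}
Let $n=3$ and let $z$ and $V$ be as above. For each $\p$ let $Y_\p$ be a large set of flags over $A/\p$. Suppose that, for almost all $\p$, it contains every flag opposite $\bar z$. Then the set of $x\in V(K)$ with $\bar x\in Y_\p$ for all $\p$ is connected.
\end{lemma}

\begin{proof}
Choose flags $z_\p$, equal to $\bar z$ for almost all $\p$, all of whose opposites lie in $Y_\p$. It suffices to join a given $x$ to the set $Y$ of Lemma \ref{lem:approx}. The flag $\bar x$ is opposite $z_\p$ for almost all $\p$. If this fails at some prime then, at that prime, $\bar x$ is the projection of $z_\p$ to one of its panels. Apply Lemma \ref{lem:approx} with $n=2$ to the corresponding panel of $x$. Since panels have at least three elements, we find $x'\in V(K)$ in this panel such that, for every $\p$, the flag $\bar x'$ lies in $Y_\p$ and is not the projection of $z_\p$. No distance to a $z_\p$ has decreased, and one has increased. After finitely many steps we reach $Y$.
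\end{proof}

\section{Twin buildings, determinants, and amalgams}\label{sec:twin}

Let $M=A[t,t^{-1}]^3$, with $A$-basis $\epsilon_{3n+j}=t^ne_j$ for $n\in\Z$ and $1\leq j\leq3$. Put
\[ \Lambda_k^+=\langle\epsilon_l\mid l>k\rangle,\qquad \Lambda_k^-=\langle\epsilon_l\mid l\leq k\rangle,\qquad c_\pm=(\Lambda_k^\pm)_{k\in\Z}. \]
Let $\Delta_\pm$ be the $\Gamma(A)$-orbit of the chain $c_\pm$. Its elements $x=(x_k)$ are called \emph{chambers}. For a proper subset $J$ of $I=\Z/3$, the \emph{residue} of type $J$ through $x$ consists of the chambers $x'$ with $x'_k=x_k$ whenever $k\notin J$. Its \emph{rank} is $|J|$. A residue of rank one or two is the set of flags in a free module of rank two or three.

Over a field, the same definitions give the twin building of type $\widetilde A_2$. Its Weyl group $W$ is generated by the permutations $s_i$ of $\Z$ which exchange $k$ and $k+1$ for all $k\equiv i \pmod 3$. We write $\ell$ for the length function and $W_J=\langle s_i\mid i\in J\rangle$. If $B_\pm$ is the stabilizer of $c_\pm$, then the \emph{codistance} $\delta(gc_+,hc_-)$ is the element $w\in W$ with $g^{-1}h\in B_+wB_-$. We use the following facts from \cite[\S5.8]{AB}, and their analogues with the two sides exchanged. Here $R$ and $T$ are residues of types $J_+$ and $J_-$ on the positive and negative sides.
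\begin{enumerate}
\item[(T1)] The values of $\delta$ on $R\times T$ form a double coset $W_{J_+}wW_{J_-}$.
\item[(T2)] For each negative chamber $y$ there is a unique $y^*\in R$, the \emph{projection} of $y$, such that $\ell(\delta(x,y))=\ell(\delta(y^*,y))-d(x,y^*)$ for all $x\in R$. Here $d$ is gallery distance.
\item[(T3)] If $J_+=J_-$ and $\delta$ takes the value $1$ on $R\times T$, then projection is a bijection $T\to R$ which carries panels to panels.
\end{enumerate}
We call $i$ a \emph{left descent} of $w$ if $\ell(s_iw)<\ell(w)$, and define right descents similarly. A double coset $W_{J_+}wW_{J_-}$ has a unique shortest element. It is the only element with no left descent in $J_+$ and no right descent in $J_-$.

Since $\SL_2(A)$ is transitive on the lines of $K^2$, the sets $\Delta_\pm$ for $A$ and for $K$ coincide. So each pair $z=(x,y)\in\Delta_+\times\Delta_-$ has a codistance $\delta_K(z)$ over $K$, and its reductions have codistances $\delta_\p(z)$. A factorization in $B_+wB_-$ over $K$ involves finitely many denominators, so $\delta_\p(z)=\delta_K(z)$ for almost all $\p$. In particular, by (T2), the projection of $\bar y$ to $\bar R$ is the reduction of $y^*$ for almost all $\p$.

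\begin{dfns}\mbox{}
\begin{enumerate}
\item $X$ is the set of pairs $z$ with $\delta_K(z)=1$. For $\nu\in\{0,1\}$ and $z\in X$, put
\[ h_\nu(z)=\sum_\p\max\{\ell(\delta_\p(z))-\nu,\,0\},\qquad X_\nu=h_\nu^{-1}(0). \]
The elements of $X_1$ are called \emph{generic}.
\item A \emph{cell} is a product $R\times T$ of residues. Its \emph{type} is $(J_+,J_-)$ and its \emph{rank} is $|J_+|+|J_-|$. A \emph{square} is a cell of type $(\{k\},\{k\})$.
\item For $Y\subseteq X$, we write $P(Y)$ for the poset of cells which meet $Y$, ordered by inclusion. Topological terms for a poset refer to its order complex.
\end{enumerate}
\end{dfns}

Suppose that $R\times\{y\}$ meets $X$. Let $\Min(R,y)$ be the set of $x\in R$ with $(x,y)\in X$ which minimize every $\ell(\delta_\p(\cdot,y))$ on $R$. Define $\Min(x,T)$ similarly. By (T2) and Lemma \ref{lem:approx} we have the following.

\begin{lemma}\label{lem:min}
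$\Min(R,y)$ is Zariski dense in $R$, and $\Min(x,T)$ is Zariski dense in $T$.
\end{lemma}

So if $z\in X$ and $i$ is a left or right descent of some $\delta_\p(z)$, we can move $z$ within $X$, in the corresponding panel, so that this length drops and no other length grows. We call this \emph{descending}.

Next we define the determinants. Given $z=(x,y)$ and $k$, take $n$ so large that $\Lambda_n^+\subseteq x_{k+1}$ and $\Lambda_{-n}^-\subseteq y_{k-1}$. Since the elements of $\Gamma(A)$ have determinant one, $x_k/\Lambda_n^+$ and $y_k/\Lambda_{-n}^-$ are free of ranks $n-k$ and $n+k$. Let $\tau_k(z)\in A$ be the determinant of
\[ x_k/\Lambda_n^+\ \oplus\ y_k/\Lambda_{-n}^-\ \longrightarrow\ M/(\Lambda_n^++\Lambda_{-n}^-). \]
Up to a unit, it depends only on $x_k$ and $y_k$, and it has period three in $k$.

\begin{lemma}\label{lem:tau}\mbox{}
\begin{enumerate}
\item $\tau_k(z)\in\p$ if and only if $\delta_\p(z)\notin W_{I-\{k\}}$. Hence $z\in X_0$ if and only if its three determinants are units, and $z\in X_1$ if and only if they are non-zero and pairwise coprime.
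\item Identify each of the two panels of a square of type $(\{k\},\{k\})$ with the set of primitive vectors of $A^2$, up to units. Then $\tau_k$ is given on the square by a bilinear form of determinant $\tau_{k-1}\tau_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a field we may take $z=(c_+,wc_-)$. Then $\tau_k\neq0$ exactly when $w$ preserves $\{l\mid l\leq k\}$, that is, when $w\in W_{I-\{k\}}$. This gives (1).

For (2), let $\omega$ be the exterior product of the images of bases of $x_{k+1}/\Lambda_n^+$ and $y_{k-1}/\Lambda_{-n}^-$. The alternating form $[u,v]=\omega\wedge u\wedge v$ has rank at most two. Take bases $\xi,\xi'$ of $x_{k-1}/x_{k+1}$ and $\eta,\eta'$ of $y_{k+1}/y_{k-1}$. The pairing between these two modules gives $\tau_k$, while $\tau_{k-1}=[\xi,\xi']$ and $\tau_{k+1}=[\eta,\eta']$. The claim is the Pl\"ucker relation
\[ [\xi,\xi'][\eta,\eta']=[\xi,\eta][\xi',\eta']-[\xi,\eta'][\xi',\eta].\qedhere \]
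\end{proof}

\begin{prop}\label{prop:amalgam}
$\Gamma(A)$ is transitive on $X_0$. The map $\Gh(A)\to\Gamma(A)$ is surjective if and only if $P(X_0)$ is connected, and then its kernel is $\pi_1P(X_0)$. The same holds for $K$, with $X$ in place of $X_0$.
\end{prop}

\begin{proof}
We give the proof for $A$; it applies verbatim to $K$. If $(x,y)\in X_0$ then $M=x_k\oplus y_k$ for all $k$. So $M$ is the direct sum of the free rank one modules $x_{k-1}\cap y_k$. Generators for $k=1,2,3$ are the columns of an invertible matrix taking $(c_+,c_-)$ to $(x,y)$. Its determinant is constant because $x_k/\Lambda_n^+$ has rank $n-k$, and we may rescale it to be $1$.

It follows that the cells through $(c_+,c_-)$ form a strict fundamental domain for $P(X_0)$. This domain is a cone. Let $\widetilde\Gamma$ be the colimit of the stabilizers of these cells. By \cite[Chapter II.12]{BH}, the poset of cosets of the stabilizers in $\widetilde\Gamma$ is the universal cover of a component of $P(X_0)$. Its deck group is the kernel of $\widetilde\Gamma\to\Gamma(A)$, and the components correspond to the cosets of the image. So it suffices to identify $\widetilde\Gamma$ with $\Gh(A)$.

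The stabilizer of $(\Lambda_k^+,\Lambda_k^-)$ is $L_k$. The stabilizer $H$ of $(\Lambda_0^+,\Lambda_1^-)$ consists of the matrices
\[ \begin{pmatrix}(\det g)^{-1}&u+tv\\0&g\end{pmatrix},\qquad g\in\GL_2(A),\quad u,v\in A^2. \]
Here $g$ lies in $L_0\cap L_1$, and the unipotent matrices $E(u)$ and $E(tv)$ lie in $L_0$ and $L_1$. The elements $E(\lambda,0)$ and $E(0,t\mu)$ also lie in $L_2$, so they commute in $\Gh(A)$. Conjugating by $\GL_2(A)$ shows that $E(\lambda,0)$ commutes with $E(t\mu,t\mu)$, hence with every $E(tv)$. Conjugating again, every $E(u)$ commutes with every $E(tv)$. Thus $H$ lifts to $\Gh(A)$. The lift is the canonical map on each $H\cap L_k$; for $k=2$, note that this group is generated by the diagonal matrices and the elements $E(\lambda,0)$ and $E(0,t\mu)$.

The stabilizer of a proper subcell either lies in some $L_k$, or is obtained by making $g$ triangular and one coordinate of $u$ or $v$ zero. In either case it is generated by its intersections with the $L_k$, as is $H$. The other five maximal cells are obtained from this one by the shift $\epsilon_l\mapsto\epsilon_{l+1}$ and by inverse transposition combined with $t\mapsto t^{-1}$. These symmetries permute the $L_k$. Therefore the lifts are compatible, and they define an inverse to the natural map $\Gh(A)\to\widetilde\Gamma$.
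\end{proof}

Together with Theorem \ref{thm:AM}, this shows that $P(X)$ is simply connected.

\section{Generic pairs}\label{sec:generic}

The goal of this section is the following theorem.

\begin{thm}\label{thm:generic}
$P(X_1)$ is simply connected.
\end{thm}

We use two standard facts about posets. First, adding an element attaches a cone along its link, which is the join of the poset below it and the poset above it. A join of two non-empty spaces is connected, and the join of a non-empty space with a connected one is simply connected. Second, covering spaces correspond to \emph{local systems}, that is, functors to sets which take all inclusions to bijections. A non-empty poset is simply connected if and only if every local system on it is isomorphic to a constant one.

Let $\sigma=R\times T$ be a cell of type $(J_+,J_-)$ which meets $X$. Let $u_\p$ be the shortest value of $\delta_\p$ on $\sigma$, and let $\Sigma$ be the finite set of primes with $u_\p\neq1$. Define
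\[ Z_\nu=\{z\in\sigma\cap X\mid \ell(\delta_\p(z))\leq\max\{\ell(u_\p),\nu\}\text{ for all }\p\}. \]
By descending, we can join any element of $\sigma\cap X$ to $Z_0$ without increasing any length. In particular $Z_\nu$ is the set where $h_\nu$ takes its least value on $\sigma\cap X$. Let $\partial_\nu\sigma$ be the poset of proper subcells of $\sigma$ which meet $Z_\nu$.

Write $R^\circ$ and $T^\circ$ for the images of $Z_0$ in $R$ and $T$. Let $R^\circ_\p$ be the set of chambers of $\bar R$ at codistance $u_\p$ from some chamber of $\bar T$. By Lemma \ref{lem:min}, $x\in R^\circ$ if and only if $\{x\}\times T$ meets $X$ and $\bar x\in R_\p^\circ$ for all $\p$.

\begin{lemma}\label{lem:conn}
If $\sigma$ has rank at least three, then $\partial_0\sigma$ and $\partial_1\sigma$ are connected.
\end{lemma}

\begin{proof}
We may assume that $R$ has rank two. By (T2), each $R^\circ_\p$ is large, and it contains the opposites of the projection of $\bar y$ for every $y\in T^\circ$. Given $x,x'\in R^\circ$, use Lemma \ref{lem:min} to choose $y\in\Min(x,T)\subseteq T^\circ$ with $(x',y)\in X$. Lemma \ref{lem:large}, applied to $y^*$, joins $x$ to $x'$ in $R^\circ$. Since $c\times T$ is a proper subcell for every panel $c$ of $R$, the poset $\partial_0\sigma$ is connected. Descending shows that $\partial_1\sigma$ is connected too.
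\end{proof}

\begin{lemma}\label{lem:onto}
If $\sigma$ has rank four, then $\pi_1(\partial_0\sigma)\to\pi_1(\partial_1\sigma)$ is surjective.
\end{lemma}

\begin{proof}
Add the cells of $\partial_1\sigma-\partial_0\sigma$ in order of their least value of $h_0$, and then in order of increasing rank. It suffices to show that each has a connected link when it is added.

Let $\rho$ be such a cell, of rank $r$. By descending, the minimizers of $h_0$ on $\rho$ lie in $Z_1$. Let $z$ be one of them. Let $D\subseteq J_+\sqcup J_-$ consist of the left descents in $J_+$ and the right descents in $J_-$ of the elements $\delta_\p(z)$. This set is non-empty, since $z\notin Z_0$, and it is disjoint from the type of $\rho$. A cell above $\rho$ is already present exactly when its type meets $D$. So the upper link retracts to the poset of non-empty subsets of $D$ of size at most $3-r$. The lower link is $\partial_0\rho$.

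If $r=0$ the upper link is connected. If $r=1$ or $2$, both links are non-empty. If $r=3$, the lower link is connected by Lemma \ref{lem:conn}.
\end{proof}

Continue to assume that $\sigma$ has rank four. We use the letters $a,a'$ for panels of $T$ of one type and $b,b'$ for panels of the other type. All of them are assumed to meet $T^\circ$. Put
\[ Y_a=\{x\in R^\circ\mid \{x\}\times a\text{ meets }Z_1\}, \]
and define $Y_b$ in the same way.

\begin{lemma}\label{lem:partners}
$Y_a\cap Y_b$ is connected, and $Y_a\cap Y_{a'}\cap Y_b\cap Y_{b'}$ is non-empty.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min}, $x\in Y_a$ if and only if two conditions hold. The first is that $\{x\}\times a$ meets $X$, which is a non-empty Zariski open condition. The second is that, for every $\p$, the reduction $\bar x$ lies in
\[ Y_{a,\p}=\{\bar x\in R^\circ_\p\mid \ell(\delta(\bar x,\bar y))\leq\max\{\ell(u_\p),1\}\text{ for some }\bar y\in\bar a\}. \]
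For $\bar x\in R_\p^\circ$ and $y\in T^\circ$ we have
\begin{equation}\label{eq:kil}
\delta(\bar x,\bar y)\ \in\ u_\p W_{J_-}\cap W_{J_+}u_\p\ =\ u_\p W_{J_\p}
\end{equation}
for a subset $J_\p\subseteq J_-$, by \cite[Lemma 2.25]{AB}.

Suppose that $J_\p=J_-$. The groups $W_{J_\pm}$ are the stabilizers of vertices $v_\pm$ of the fundamental alcove, and each has only one fixed point. So $u_\p v_-=v_+$. This forces $v_-=v_+$ and $u_\p=1$. Thus $|J_\p|\leq1$ unless $J_+=J_-$ and $\p\notin\Sigma$.

For $\p\in\Sigma$, the sets $Y_{a,\p}$ and $Y_{b,\p}$ are large by (T2). If the type of $a$ contains $J_\p$, then (\ref{eq:kil}) gives $Y_{a,\p}=R^\circ_\p$, and likewise for $b$. So panels of at least one type impose no condition at $\p$. Hence $Y_{a,\p}\cap Y_{b,\p}$ is large and the fourfold intersection at $\p$ is non-empty. For the remaining primes there are two cases.

\emph{Case 1: $J_+\neq J_-$.} For $\p\notin\Sigma$, (\ref{eq:kil}) gives $Y_{a,\p}=Y_{b,\p}=R_\p^\circ$. Given $x,x'\in Y_a\cap Y_b$, choose $y$ as in the proof of Lemma \ref{lem:conn}. Lemma \ref{lem:large}, applied to $y^*$, joins $x$ to $x'$. Lemma \ref{lem:approx}, with reductions prescribed at the finitely many exceptional primes, gives an element of the fourfold intersection.

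\emph{Case 2: $J_+=J_-$.} Regard $R$ as the set of flags of a projective plane. By (T3), after possibly exchanging the letters, $a$ projects to the panel of flags containing a point $P$, and $b$ to the panel of flags containing a line $l$. The Zariski open conditions say that the line of $x$ misses $P$ and the point of $x$ is not on $l$. For $\p\notin\Sigma$ we similarly obtain $P_\p$ and $l_\p$, equal to $\bar P$ and $\bar l$ for almost all $\p$. By (T2), $Y_{a,\p}$ consists of the flags whose point is not $P_\p$, and $Y_{b,\p}$ of those whose line is not $l_\p$.

The intersection of these two sets contains the opposites of any flag whose line contains $P_\p$ and whose point lies on $l_\p$. So it is large. Given $x,x'\in Y_a\cap Y_b$, there is a flag of this kind over $K$ which is opposite both. Indeed, take $(P,l)$ if $P\in l$, and otherwise take a general line through $P$ together with its intersection with $l$. Lemma \ref{lem:large} now joins $x$ to $x'$.

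Finally, let $P'$ and $l'$ correspond to $a'$ and $b'$. Apply Lemma \ref{lem:approx} to a flag whose line contains $P$ and $P'$. We obtain a flag $x$ which satisfies the four Zariski open conditions, all conditions at $\Sigma$, and the conditions on its point at all other primes. The point of $x$ lies on $l_\p$ or $l'_\p$ for only finitely many $\p$, and only at these primes is there a condition on the line. At each of them, at most two lines through the point are excluded. By weak approximation we can move the line of $x$ to satisfy these conditions, while keeping the reductions at $\Sigma$ and the Zariski open conditions.
\end{proof}

\begin{prop}\label{prop:link}
If $\sigma$ has rank four, then $\partial_1\sigma$ is simply connected.
\end{prop}

\begin{proof}
Let $E$ be a local system on $\partial_1\sigma$. Each $x\in Y_a$ gives a bijection $E(R\times a)\to E(\{x\}\times T)$, by way of $\{x\}\times a$. So each $x\in Y_a\cap Y_b$ gives a bijection
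\[ g_{ab}\colon E(R\times a)\to E(R\times b). \]
Two choices of $x$ in a common panel $c$ give the same map, because it can be computed using $c\times a$, $c\times T$, and $c\times b$. By Lemma \ref{lem:partners}, $g_{ab}$ is independent of $x$, and $g_{a'b}^{-1}g_{ab}=g_{a'b'}^{-1}g_{ab'}$. Hence we may identify all the sets $E(R\times a)$ and $E(R\times b)$ with a single set $E_0$, so that every $g_{ab}$ is the identity.

If $z=(x,y)\in Z_0$, the two panels through $y$ now give the same identification of $E(\{z\})$ with $E_0$. For a panel $c$ through $x$, this gives a bijection $\phi(z)\colon E(c\times T)\to E_0$. The function $\phi$ on $Z_0\cap(c\times T)$ is constant on each cell $c\times a$ or $c\times b$. It is also constant on each $\{x\}\times T$, since the $g_{ab}$ are identities. These are the maximal proper subcells of $c\times T$, so $\phi$ is constant by Lemma \ref{lem:conn}.

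We have compatibly trivialized $E$ on all maximal cells of $\partial_0\sigma$. Lemmas \ref{lem:conn} and \ref{lem:onto} show that $E$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Add the cells of $P(X)-P(X_1)$ in order of their least value of $h_1$, and then in order of increasing rank. Since $P(X)$ is simply connected, it suffices to show that each cell $\sigma$ has a simply connected link when it is added.

Let $z$ minimize $h_1$ on $\sigma\cap X$. Let $D_+$ and $D_-$ be the sets of left and right descents of those $\delta_\p(z)$ which have length at least two. Both are non-empty. By (T1) and descending, a cell through $z$ of type $(J_+',J_-')$ contains a pair with smaller $h_1$ exactly when $J'_+$ meets $D_+$ or $J'_-$ meets $D_-$. So, if $\sigma$ has type $(J_+,J_-)$, its link is homotopy equivalent to
\[ \partial_1\sigma\ *\ S_+\ *\ S_-, \]
where $S_\pm$ is the complex of non-empty subsets of $D_\pm$ of size at most $2-|J_\pm|$.

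The complex $S_\pm$ is connected if $J_\pm$ is empty, and non-empty if $|J_\pm|=1$. The poset $\partial_1\sigma$ is non-empty in positive rank, connected in rank three, and simply connected in rank four. In every case the join is simply connected.
\end{proof}

\section{Primes}\label{sec:primes}

\begin{lemma}\label{lem:Zprimes}
If $p<r$ are prime numbers, then $(\Z/pr)^\times$ is generated by the integers prime to $p$ of absolute value less than $r$.
\end{lemma}

\begin{proof}
For $0<v<r$, one of $v$ and $v-r$ is prime to $p$. So the subgroup in question maps onto $(\Z/r)^\times$. Suppose that $c$ is a unit with $c\equiv1\pmod r$ and $c\not\equiv1\pmod p$. Choose $0<v<p$ with $v(1-c)\equiv r\pmod p$. Then $c=(v-r)/v$ in $\Z/pr$.
\end{proof}

For a ring of $S$-integers, write $\N(a)=|A/aA|$.

\begin{lemma}\label{lem:Sprimes}
Suppose that $A$ is a ring of $S$-integers. There is a number $Q_0$ with the following property. If $p$ and $r$ are distinct primes with $\N(p)\leq\N(r)$ and $\N(r)\geq Q_0$, then $(A/pr)^\times$ is generated by $A^\times$ and the primes, other than $p$, of norm less than $\N(r)$.
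\end{lemma}

\begin{proof}
Put $Q=\N(r)$, and let $H$ be the subgroup in question. The ring $A$ is discrete and cocompact in $K_S=\prod_{v\in S}K_v$, and multiplication by $a$ scales Haar measure by $\N(a)$. Fix a compact set $F$ with $A+F=K_S$. By the unit theorem, there is a compact set $C\ni1$ which contains an associate of every $\lambda\in K^\times$ with $\N(\lambda)\leq1$. We may assume that $p/r\in C$. Put $\Omega=F-CF$.

For $m\in\{p,r\}$, every residue class modulo $m$ has at least $Q/\N(m)$ elements in $r\Omega$. Indeed, as $v$ runs through the class, the sets $v+mF$ cover $rF$. By comparing measures, at least $Q/\N(m)$ of them meet $rF$, and for these $v\in r\Omega$.

Call $v\in A\cap r\Omega$ \emph{bad} if $v$ or $v-r$ is divisible by a prime $q$ of norm at least $Q$. Let $\Omega'=\Omega\cup(\Omega-1)$. Since $r/q$ has an associate in $C$, the number of multiples of $q$ in $r\Omega'$ is at most $|A\cap C\Omega'|$. There is a non-zero multiple only if $\N(q)=O(Q)$, and there are $O(Q/\log Q)$ such primes. Hence there are $o(Q)$ bad elements, uniformly in $p$. For large $Q$, at most $\N(m)/10$ classes modulo $m$ lack a representative in $r\Omega$ which is not bad.

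If $v$ is not bad, then one of $v$ and $v-r$ is prime to $p$ and lies in $H$. So the image of $H$ contains more than half of $(A/r)^\times$, and is therefore the whole group. If moreover $v\not\equiv0,r\pmod p$, then $(v-r)/v$ lies in $H$ and in the kernel of reduction modulo $r$. Distinct classes of $v$ modulo $p$ give distinct non-identity elements. Thus $H$ contains at least $\N(p)-1-\lfloor\N(p)/10\rfloor$ of the $\N(p)-1$ elements of the kernel. This is more than half, so $H$ contains the kernel.
\end{proof}

\section{$\SL_3(A[t,t^{-1}])$ as an amalgam}\label{sec:main}

In this section $A$ satisfies the hypotheses of Theorem \ref{thm:fp}. We need the following case of a theorem of Vaserstein \cite{Va}, whose proof was completed by Liehl \cite{Li}.

\begin{thm}[Vaserstein]\label{thm:Va}
Suppose that $A$ is a ring of $S$-integers, that $|S|\geq2$, and that some place in $S$ is not complex. For $0\neq N\in A$, the group of matrices in $\SL_2(A)$ which are upper unitriangular modulo $N$ is generated by
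$\left(\begin{smallmatrix}1&A\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\NA&1\end{smallmatrix}\right)$.
\end{thm}

Let $\sigma\in P(X_1)$ have type $(J_+,J_-)$. For $i\notin J_+\cup J_-$, the determinant $\tau_i$ is constant on $\sigma$. Let $D(\sigma)$ be the set of such $i$ for which it is not a unit. By Lemma \ref{lem:tau} and descending, $\sigma$ meets $X_0$ if and only if $D(\sigma)$ is empty.

Let $\calB(\sigma)$ be the poset of cells in $P(X_0)$ which contain $\sigma$. Its elements correspond to the types $(J'_+,J'_-)$ with $J_\pm\subseteq J'_\pm$ and $D(\sigma)\subseteq J'_+\cup J'_-$.

\begin{lemma}\label{lem:B}
$\calB(\sigma)$ is contractible, except in the following cases.
\begin{enumerate}
\item $\sigma$ is a single pair and $D(\sigma)=I$. Then $\calB(\sigma)$ is a cycle of length twelve.
\item $\sigma$ is a square and $|D(\sigma)|=2$. Then $\calB(\sigma)$ consists of two points.
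\item $\sigma$ has rank four and $|D(\sigma)|=1$. Then $\calB(\sigma)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The poset retracts to the types with $J'_\pm\subseteq J_\pm\cup D(\sigma)$. If $|D(\sigma)|\leq1$, this subposet has a largest element except in case (3). The same is true for a single pair with $|D(\sigma)|=2$. For type $(\{k\},\emptyset)$ and $D(\sigma)=\{i,j\}$, the poset $\calB(\sigma)$ is the path
\[ (ki,jk)>(ki,j)<(ki,ij)>(k,ij)<(kj,ij)>(kj,i)<(kj,ik). \]
Type $(\emptyset,\{k\})$ gives a second path with the same endpoints. The union of the two paths is the cycle in (1), and their endpoints are the points in (2).
\end{proof}

We call the squares in case (2) \emph{critical}. Now fix a local system $E$ on $P(X_0)$.

\begin{dfns}\mbox{}
\begin{enumerate}
\item A generic pair $z$ is \emph{flat} if $E$ is constant on $\calB(\{z\})$.
\item A triple $\{a,b,c\}$ of non-zero, pairwise coprime elements of $A$ is \emph{good} if every pair whose determinants are $a,b,c$, in any order and up to units, is flat.
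\end{enumerate}
\end{dfns}

By Lemma \ref{lem:B}, a triple containing a unit is good.

\begin{prop}\label{prop:extend}
If every generic pair is flat, then $E$ is constant.
\end{prop}

\begin{proof}
Let $\sigma$ be a critical square with constant determinants $a$ and $b$, and write $\calB(\sigma)=\{\rho,\rho'\}$. Put $N=ab$. The form of Lemma \ref{lem:tau} has determinant $N$ and takes a value prime to $N$. In suitable bases it is therefore
\begin{equation}\label{eq:form}
\beta(\xi,\eta)=\xi_1\eta_1+N\xi_2\eta_2.
\end{equation}
The pair $(\xi,\eta)$ is generic if and only if $\xi_1$ and $\eta_1$ are prime to $N$. Call such primitive vectors \emph{admissible}.

Fixing an admissible $\xi$ gives a subcell of rank one. Transport along its path from Lemma \ref{lem:B} is a bijection $d(\xi)\colon E(\rho)\to E(\rho')$. Likewise each admissible $\eta$ gives a bijection $d'(\eta)$. The pair $(\xi,\eta)$ is flat if and only if
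\begin{equation}\label{eq:flat}
d(\xi)=d'(\eta).
\end{equation}
When $\beta(\xi,\eta)$ is a unit both statements hold, since the two paths then lie in a contractible poset.

If every generic pair is flat, then all these bijections are equal to a single map $d_\sigma$. Define $E(\sigma)$ to be its graph. For the other cells $\sigma\in P(X_1)$ with $\calB(\sigma)\neq\emptyset$, define $E(\sigma)$ to be the set of sections of $E$ over $\calB(\sigma)$. Restriction of sections makes this a local system. The remaining cells have rank four, and $E$ extends over them by Proposition \ref{prop:link}. Theorem \ref{thm:generic} now shows that $E$ is constant.
\end{proof}

\begin{prop}\label{prop:subgroup}
Let $a$ and $b$ be coprime non-units. There is a subgroup of $C=(A/ab)^\times/A^\times$ such that $\{a,b,c\}$ is good if and only if the class of $c$ lies in this subgroup.
\end{prop}

\begin{proof}
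Consider any critical square with constant determinants $a$ and $b$. We use (\ref{eq:form}) and (\ref{eq:flat}), which did not require the hypothesis of Proposition \ref{prop:extend}. The solutions of $\beta(\xi,\eta)=1$ correspond to the matrices
\[ \begin{pmatrix}\xi_1&-\eta_2\\N\xi_2&\eta_1\end{pmatrix}\in\SL_2(A), \]
and every admissible $\xi$ or $\eta$ occurs in a solution. For a solution we have $d(\xi)=d'(\eta)$. Right multiplication by one of the generators in Theorem \ref{thm:Va} preserves a column, so it preserves this common value. If two solutions have the same $\xi_1$ modulo $N$, then their matrices differ on the right by a matrix which is upper unitriangular modulo $N$. Hence there is a function $f$ on $C$ with
\[ d(\xi)=f(\xi_1),\qquad d'(\eta)=f(\eta_1^{-1}). \]

A pair with $\beta(\xi,\eta)=c$ is therefore flat if and only if $f(\xi_1)=f(\xi_1c^{-1})$. Every admissible $\xi$ occurs in such a pair: if $\beta(\xi,\eta^0)=1$, then $\eta=c\eta^0+(-N\xi_2,\xi_1)$ is primitive and $\beta(\xi,\eta)=c$. So $\{a,b,c\}$ is good exactly when translation by $c$ preserves the function $f$ of every such square. These classes form a subgroup.
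\end{proof}

Applying this to each entry in turn, we see that all triples are good as soon as all triples of distinct primes are good.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $p<r<q$ be prime numbers not dividing $m$. We show by induction on $q$ that $\{p,r,q\}$ is good. By Lemma \ref{lem:Zprimes}, $(A/pr)^\times/A^\times$ is generated by the primes $q'<r$ which do not divide $pm$. Each triple $\{p,r,q'\}$ has largest member $r$, so it is good by induction. By Proposition \ref{prop:subgroup}, $\{p,r,q\}$ is good.

Proposition \ref{prop:extend} now shows that every local system on $P(X_0)$ is constant. The theorem follows from Proposition \ref{prop:amalgam}.
\end{proof}

For Theorem \ref{thm:fp} we need one more lemma.

\begin{lemma}\label{lem:orbits}
The generic pairs with given determinants form finitely many $\Gamma(A)$-orbits.
\end{lemma}

\begin{proof}
We induct on the number of determinants which are not units, starting from Proposition \ref{prop:amalgam}. Suppose that $\tau_k=c$ is not a unit. By descending, we can move the positive chamber in its panel of type $k$ to obtain a pair $(x,y)$ for which $\tau_k$ is a unit. The other determinants do not change. By induction we may assume that $(x,y)$ is fixed.

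Choose coordinates on the panel so that $\tau_k(\xi,y)=\xi_1$. The chambers with $\tau_k=c$ have $\xi_2/\xi_1\in c^{-1}A$. Over $K$, the pair $(x,y)$ is equivalent to $(c_+,c_-)$. So there is a root group $\{1+\lambda n\mid\lambda\in K\}\subset\Gamma(K)$ which fixes $y$, preserves the panel, and translates $\xi_2/\xi_1$ by $\lambda$. The element $1+\lambda n$ lies in $\Gamma(A)$ for all $\lambda$ in some non-zero ideal. This ideal has finite index in $c^{-1}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
List the primes of $A$ in order of non-decreasing norm, and let $Q_0$ be as in Lemma \ref{lem:Sprimes}. Only finitely many pairs of primes $p,r$ have both norms less than $Q_0$. Choose $Q_1$ so that, for each of these pairs, $(A/pr)^\times/A^\times$ is generated by primes of norm at most $Q_1$.

Suppose that $E$ is a local system for which all triples of primes of norm at most $Q_1$ are good. Let $p,r,q$ be primes in increasing order with $\N(q)>Q_1$. By Lemma \ref{lem:Sprimes} or by the choice of $Q_1$, the group $(A/pr)^\times/A^\times$ is generated by primes which precede $q$. By induction and Proposition \ref{prop:subgroup}, $\{p,r,q\}$ is good. So $E$ is constant by Proposition \ref{prop:extend}.

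It follows that $P(X_0)$ is connected, and that its fundamental group is normally generated by the cycles $\calB(\{z\})$ for which the determinants of $z$ are primes of norm at most $Q_1$. By Lemma \ref{lem:orbits}, these cycles form finitely many $\Gamma(A)$-orbits. Under the identification in Proposition \ref{prop:amalgam}, cycles in one orbit give conjugate elements of $\Gh(A)$. Hence $\Gamma(A)$ is the quotient of $\Gh(A)$ by the normal closure of a finite set.

Since $|S|\geq2$, the group $\SL_3(A)$ is finitely presented and $\GL_2(A)$ is finitely generated. See \cite{BS} for number fields and \cite{Be2} for function fields. So $\Gh(A)$ is finitely presented, and therefore so is $\Gamma(A)$.
\end{proof}

\section{Consequences and remarks}

\begin{proof}[Proof of Corollary \ref{cor:p}]
One direction is Theorem \ref{thm:fp}. If $|S|=1$, then $\SL_3(A)$ is not finitely presented \cite{Be2}. It is a retract of $\Gamma(A)$, by setting $t=1$. So $\Gamma(A)$ is not finitely presented either.
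\end{proof}

Let $\mathfrak G(A)$ be the simply connected Kac--Moody group of type $\widetilde A_2$ defined by Tits' presentation, as in \cite{Al,MM}.

\begin{cor}\label{cor:tits}
The map $\mathfrak G(\Z[1/2])\to\mathfrak G(\Q)$ is injective.
\end{cor}

\begin{proof}
Put $A=\Z[1/2]$. The natural map $\mathfrak G(A)\to\Gamma(A)$ sends the torus onto the diagonal matrices. Its kernel on the torus is a central subgroup $C\cong A^\times$.

The kernel of $\mathrm{St}_3(A)\to\SL_3(A)$ is generated by Steinberg symbols. Indeed, this holds for $\mathrm{St}_2(A)$ by \cite{Mo}, and it passes to $\mathrm{St}_3(A)$ by surjective stability for Euclidean rings \cite{Du}. Symbols are trivial in $\mathfrak G(A)$, so each $L_k$ lifts to $\mathfrak G(A)$. Each intersection $L_i\cap L_j$ is generated by two root groups and the diagonal matrices, so the lifts agree on it modulo $C$.

We obtain a surjection $\Gh(A)\to\mathfrak G(A)/C$. By Theorem \ref{thm:exact}, the kernel of $\mathfrak G(A)\to\Gamma(A)$ is $C$. The corollary follows because $\Gamma(A)$ embeds in $\Gamma(\Q)$ and the torus embeds in $\mathfrak G(\Q)$.
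\end{proof}

\begin{remark}\label{rem:Z}
The proofs of Theorem \ref{thm:generic} and Proposition \ref{prop:extend} use only that $A$ is a principal ideal domain. So for every such $A$, the map $\Gh(A)\to\Gamma(A)$ is surjective and its kernel is normally generated by the cycles of Lemma \ref{lem:B}. For $A=\Z$, however, Theorem \ref{thm:Va} is false, and we do not know whether these cycles follow from finitely many relations.
\end{remark}

\end{document}
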